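\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newcommand{\fs}{\mathfrak{S}}
\newcommand{\cc}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf Counting Skew Young Tableaux with One Trace}\\[.15in]
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction.}
Stanley \cite[Thm.\ 2.1]{st} found an exact formula for the number
$N(n;\alpha)$ of ways to extend a given standard Young tableau (SYT) of
shape $\alpha\vdash k$ to an SYT with $n$ cells. The new entries form a
skew tableau, so
\begin{equation}\label{eq:sum}
 N(n;\alpha)=\sum_{\lambda\vdash n}f^{\lambda/\alpha},
\end{equation}
where $f^{\lambda/\alpha}$ counts the SYT of shape $\lambda/\alpha$ and
is zero unless $\alpha\subseteq\lambda$. The formula is a linear
combination of the involution numbers $t_m=\#\{w\in\fs_m: w^2=1\}$,
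where $\fs_m$ is the symmetric group and $t_0=1$. Its leading term gives
the estimate
\begin{equation}\label{eq:mmw}
 N(n;\alpha)\sim f^\alpha t_n/k! \qquad (n\to\infty)
\end{equation}
of McKay, Morse, and Wilf \cite{mmw}, where
$f^\alpha=f^{\alpha/\emptyset}$.

Stanley's proof is a calculation with symmetric functions, based on the
product formula for the sum of all Schur functions. A second derivation,
based on the Frobenius--Schur theorem, is implicit in work of M\'eliot
\cite{mel} and of Han and Xiong \cite{hx}.

In Section~\ref{sec2} we give a proof that assumes neither of those two
results and uses no symmetric functions or generating functions. The two
sides of the formula are the trace of a single linear map, written in two
bases. The proof is followed by a comparison with the earlier arguments.
In Section~\ref{sec3} we recover two more exact formulas of \cite{st}.

\section{$N(n;\alpha)$ as a trace.}\label{sec2}
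For $\mu\vdash j$, let $m_i(\mu)$ be the multiplicity of the part $i$, and
put $z_\mu=\prod_i i^{m_i(\mu)}m_i(\mu)!$. Thus $\fs_j$ has $j!/z_\mu$
elements of cycle type $\mu$. Their squares have cycle type $\tilde\mu$,
obtained by splitting each even part of $\mu$ into two equal halves. For
$k\le n$ we regard $\fs_k$ as the subgroup of $\fs_n$ fixing
$k+1,\dots,n$.

Besides the orthonormality of irreducible characters, we use three
textbook facts about the irreducible complex representations
$\rho^\lambda$ of $\fs_n$, where $\lambda\vdash n$, and their characters
$\chi^\lambda$.
\begin{enumerate}
\item[(a)] The matrices $\rho^\lambda(w)$ can be chosen real
\cite[\S2.7]{sag}, and hence, by averaging an inner product, real
orthogonal. We make this choice, so that
$\rho^\lambda(w^{-1})=\rho^\lambda(w)^{\mathsf T}$.
\item[(b)] The map $x\mapsto(\rho^\lambda(x))_{\lambda\vdash n}$ is an
isomorphism from the group algebra $\cc\fs_n$ onto
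$\bigoplus_{\lambda\vdash n}\mathrm{Mat}_{f^\lambda}(\cc)$
\cite[\S6.2]{ser}.
\item[(c)] The restriction of $\chi^\lambda$ to $\fs_{n-1}$ is the sum of
the $\chi^\nu$ over all $\nu$ obtained by removing one cell from $\lambda$
\cite[Thm.\ 2.8.3]{sag}.
\end{enumerate}
An SYT of shape $\lambda/\alpha$ is a way of passing from $\lambda$ to
$\alpha$ by removing one cell at a time. Iterating (c) therefore shows
that $\chi^\alpha$ occurs $f^{\lambda/\alpha}$ times in the restriction of
$\chi^\lambda$ to $\fs_k$. As the characters are real, this says that
\begin{equation}\label{eq:branch}
 f^{\lambda/\alpha}=\frac1{k!}\sum_{g\in\fs_k}\chi^\alpha(g)\chi^\lambda(g).
\end{equation}

\begin{theorem}[Stanley]\label{thm:main}
If $\alpha\vdash k$ and $n\ge k$, then
\begin{equation}\label{eq:main}
 N(n;\alpha)=\sum_{j=0}^k\frac{t_{n-j}}{(k-j)!}
 \sum_{\substack{\mu\vdash j\\ m_1(\mu)=m_2(\mu)=0}}
 z_\mu^{-1}\chi^\alpha(\tilde\mu,1^{k-j}).
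\end{equation}
\end{theorem}

\noindent\textbf{Proof.}
Define a linear map $L$ on $\cc\fs_n$ by
\[
 L(w)=aw^{-1}\quad(w\in\fs_n),\qquad\text{where}\quad
 a=\frac1{k!}\sum_{g\in\fs_k}\chi^\alpha(g)\,g.
\]
By (a) and (b), $L$ acts on the matrix block indexed by $\lambda$ as
$X\mapsto AX^{\mathsf T}$, where $A=\rho^\lambda(a)$. It sends the matrix
unit $E_{pq}$ to $AE_{qp}$, whose $(p,q)$ entry is $A_{pp}$ if $p=q$ and
zero otherwise. The trace on this block is thus $\tr A$, which is
$f^{\lambda/\alpha}$ by \eqref{eq:branch}. Hence $\tr L=N(n;\alpha)$ by
\eqref{eq:sum}.

Now take the trace in the basis of permutations. Since $gw^{-1}=w$ exactly
when $g=w^2$, we get
\begin{equation}\label{eq:key}
 N(n;\alpha)=\frac1{k!}\sum_{\substack{w\in\fs_n\\ w^2\in\fs_k}}
 \chi^\alpha(w^2).
\end{equation}

To collect terms, write $w=uv$, where $u$ is the product of the cycles of
$w$ of length at least three and $v$ is the product of the others. Then
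$w^2=u^2$, which moves the same letters as $u$. So $w^2\in\fs_k$ if and
only if $u\in\fs_k$. In that case $u$ has cycle type $(\mu,1^{k-j})$ for a
unique $j\le k$ and $\mu\vdash j$ with $m_1(\mu)=m_2(\mu)=0$. Given $\mu$,
there are $k!/(z_\mu(k-j)!)$ choices for $u$, and $v$ is any of the
$t_{n-j}$ involutions of the $n-j$ letters fixed by $u$. Each choice
contributes $\chi^\alpha(\tilde\mu,1^{k-j})/k!$ to \eqref{eq:key}, giving
\eqref{eq:main}. $\ \Box$

\medskip
For example, let $\alpha=(2,2)$ and $n=5$. Then $u$ is the identity, one
of the eight 3-cycles of $\fs_4$, or one of its six 4-cycles. The values
of $\chi^\alpha(u^2)$ are $2$, $-1$, and $2$, respectively, so
\[
 N(5;(2,2))=\frac{2t_5-8t_2+12t_1}{24}=\frac{52-16+12}{24}=2.
\]
The two extensions have shapes $(3,2)$ and $(2,2,1)$.

The estimate \eqref{eq:mmw} follows at once. In \eqref{eq:main} the term
$j=0$ is $f^\alpha t_n/k!$, and the terms $j=1,2$ are empty. The remaining
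terms are $O(t_n/n)$, because $t_m$ is nondecreasing and
$t_n=t_{n-1}+(n-1)t_{n-2}\ge nt_{n-2}$.

The device of computing the trace of inversion both on group elements and
on matrix units is not new. It is a known way to count the involutions in
a finite group, and it appears in the generality of Hopf algebras in
Linchenko and Montgomery \cite[\S1, Cor.\ 2.4, Thm.\ 2.7]{lm}. Our proof
composes inversion with multiplication by $a$, which changes the
contribution of each block from $f^\lambda$ to $f^{\lambda/\alpha}$.

To see what this saves, consider the case $n=k$ of the theorem. It asserts
that $\sum_{w\in\fs_n}\chi^\lambda(w^2)=n!$ for every $\lambda\vdash n$.
This is equivalent to each of the classical identities
\begin{equation}\label{eq:fs}
 \sum_{\lambda\vdash n}s_\lambda=\sum_{\mu\vdash n}z_\mu^{-1}p_{\tilde\mu},
 \qquad
 \sum_{\lambda\vdash n}\chi^\lambda(g)=\#\{w\in\fs_n:w^2=g\},
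\end{equation}
where $s_\lambda$ and $p_\mu$ are the Schur and power sum symmetric
functions. Both earlier arguments need this special case before they can
start on the general one.

Stanley obtains the first identity by expanding the product formula for
$\sum s_\lambda$ in power sums. He then uses the adjoints of
multiplication by $s_\alpha$ and by $p_1$, differentiates $n-k$ times with
respect to $p_1$, and sums over the parts equal to 1 or 2. Our
factorization $w=uv$ is the counterpart for permutations of that last
step.

M\'eliot \cite[\S\S1.3, 3.1]{mel} quotes the second identity, due to
Frobenius and Schur \cite{fs}, and enumerates the square roots of a
permutation of each cycle type. The fixed points contribute an involution
number as a factor. Han and Xiong \cite[\S1.3]{hx} combine his result with
\eqref{eq:term} below to study weighted versions of \eqref{eq:sum}. With
weight 1, their argument can be regrouped to give \eqref{eq:key} and
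\eqref{eq:main}; it is the closest earlier work that we know.

In the proof above, the trace is as easy to compute for $n>k$ as for
$n=k$. So \eqref{eq:fs} is a consequence rather than a prerequisite, and
there are no derivatives to take or square roots to extract.

\section{Other formulas for $N(n;\alpha)$ and $f^{\lambda/\alpha}$.}
\label{sec3}
Sorting the permutations in \eqref{eq:key} in a different way gives a
formula without characters, namely \cite[Thm.\ 2.2]{st}. We set $t_m=0$
for $m<0$.

\begin{theorem}\label{thm:second}
If $\alpha\vdash k$ and $n\ge0$, then
\[
 N(n+k;\alpha)=\sum_{j=0}^k\binom nj t_{n-j}
 \sum_{\mu\vdash k-j}f^{\alpha/\mu}.
\]
\end{theorem}

\noindent\textbf{Proof.}
Call the letters $1,\dots,k$ small and the other $n$ letters large. A
permutation $w\in\fs_{n+k}$ has $w^2\in\fs_k$ exactly when every large
letter lies in a cycle of length at most two. Such a $w$ consists of some
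number $j$ of disjoint transpositions pairing a small letter with a large
one, an involution of the other $n-j$ large letters, and an arbitrary
permutation $u$ of the other $k-j$ small letters. The transpositions can
be chosen in $\binom nj k!/(k-j)!$ ways, and $w^2=u^2$. Since
$\chi^\alpha$ is a class function, \eqref{eq:key} becomes
\[
 N(n+k;\alpha)=\sum_{j=0}^k\binom nj t_{n-j}\,
 \frac1{(k-j)!}\sum_{u\in\fs_{k-j}}\chi^\alpha(u^2).
\]
On $\fs_{k-j}$ we have
$\chi^\alpha=\sum_{\mu\vdash k-j}f^{\alpha/\mu}\chi^\mu$ by (c). By
\eqref{eq:key} again, the average of $\chi^\mu(u^2)$ over $\fs_{k-j}$ is
$N(k-j;\mu)=1$. $\ \Box$

\medskip
In \cite{st}, Theorem~\ref{thm:second} is deduced from a skew Schur
function identity that Sagan and Stanley \cite{ss} had proved bijectively.
Jaggard \cite{jag} gave another proof, using the Robinson--Schensted
correspondence and a count of the involutions that contain a given
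subsequence.

Finally, grouping the terms of \eqref{eq:branch} by cycle type gives
\begin{equation}\label{eq:term}
 f^{\lambda/\alpha}=\sum_{\nu\vdash k}z_\nu^{-1}
 \chi^\lambda(\nu,1^{n-k})\chi^\alpha(\nu)
 \qquad(\lambda\vdash n,\ \alpha\vdash k,\ n\ge k).
\end{equation}
This is \cite[Thm.\ 3.1]{st}, on which the asymptotic analysis of
$f^{\lambda/\alpha}$ in that paper is based.

\end{document}
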